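\documentclass[aps,prd,12pt,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\Ran{{\rm Ran}\,}
\def\RE{{\rm Re}\,}
\def\IM{{\rm Im}\,}

\begin{document}

\title{Third quantization for the spinor wave function of the Universe with a scalar potential: exact distribution and maximal temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the creation of fermionic universes in the minisuperspace extended by the Eisenhart--Duval lift when the scalar potential $V(\phi)$ is not constant, so that the variables do not separate. For every positive potential with integrable $(\ln V)'$ and $(\ln V)''$, we prove an exact operator form of the Fermi--Dirac distribution. The potential enters only through the unitary scattering operator of a moving mirror. We deduce that the temperature of the high-momentum tail is at most twice its value for a constant potential, and that the factor two is optimal. For mixtures of fluids, we find the sharp condition on the equation of state under which the ordinary Fermi--Dirac distribution is always an upper bound.
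\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The conserved current of the Wheeler--DeWitt (WDW) equation has no definite sign. Third quantization meets this difficulty by promoting the wave function to a field that creates and annihilates universes. Hosoya and Morikawa \cite{HM} showed that flat universes with a massless scalar field and a cosmological constant are then created from ``nothing'' with a Planck distribution in the momentum $\nu$ of the scalar field.

Kan, Aoyama, Hasegawa and Shiraishi used the Eisenhart--Duval lift to obtain a Dirac-type equation in an extended minisuperspace \cite{KAHS1}. Quantizing it for the same model, whose WDW potential is $2Ve^{2nx}$ with $x=\ln a$ and $n=3$, they found \cite{KAHS2}
\begin{equation}
N_{FD}(\nu)=\frac{1}{e^{2\pi|\nu|/n}+1}\,.
\label{FD}
\end{equation}
Their calculation requires $V$ to be constant, so that each $\nu$ is described by Bessel functions.

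For bosonic universes, spatial curvature has been included at constant $V$ \cite{Kim1,Campanelli}, and a massive scalar field has been formulated as an infinite system of coupled oscillators \cite{Kim2}. The Dirac-type equation has since been solved in further separable models \cite{KAS,BL}. To our knowledge, the distribution of fermionic universes has not been determined for a general potential, where all values of $\nu$ are coupled.

In the present paper we obtain three results. Let $p=-i\partial/\partial\phi$.
\begin{enumerate}
\item For every positive $C^2$ potential with $(\ln V)'$ and $(\ln V)''$ integrable, Eq.~(\ref{FD}) is replaced by the operator $(1+{\cal T}^\dagger{\cal T})^{-1}$ and its partner for the other spinor component, Eq.~(\ref{main}). Here ${\cal T}=e^{-\pi p/2n}Ue^{-\pi p/2n}$, and $U$ is the unitary scattering operator of a mirror with trajectory $-\ln V(\phi)/2n$. No slow-roll, smallness or analyticity condition is imposed.
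\item For all these potentials the distribution is bounded by $Ce^{-|p|/T}$ with $T=n/\pi$, twice the temperature in Eq.~(\ref{FD}). No lower $T$ works for the whole class.
\item For a cosmological constant together with any fluids having $-1\le w\le0$, Eq.~(\ref{FD}) is an upper bound at every $\nu$. For each $0<w<1$, radiation included, this bound can be violated at every $\nu\neq0$.
\end{enumerate}

We borrow several ideas. Continuing the reflection amplitude of a \emph{static} exponential wall into a pair-creation amplitude is familiar from timelike Liouville theory \cite{GS}. Moving mirrors are a classic source of particle creation \cite{FuD}, and moving Liouville walls appear in two-dimensional string theory \cite{BCK}. Recognizing positive frequency by analyticity goes back to Unruh \cite{Unruh}. Our adiabatic estimate adapts the usual integration by parts \cite{Kato,ASY}.

In Section~\ref{sec2} we define the vacua and prepare two estimates. The mirror is studied in Section~\ref{sec3}. Sections~\ref{sec4}, \ref{sec5} and \ref{sec6} prove the three results in turn. The last section discusses what remains open.

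\section{The Dirac-type equation with a scalar potential and its vacua}
\label{sec2}

We follow the conventions of Ref.~\cite{KAHS2}, with $y=\phi$. The lifted metric is
\begin{equation}
m^2(-dx^2+dy^2)+dz^2\,,\qquad m=W(y)e^{nx}\,,\qquad W=\sqrt{2V}\,.
\end{equation}
By conformal covariance in the $(x,y)$ plane, the Dirac-type equation reads
$(\sigma^1\partial_x+i\sigma^2\partial_y+i\sigma^3m\partial_z)\,m^{1/2}\Psi=0$.
We take $\Psi\propto e^{ikz}$ and set $\psi=(u,v)=m^{1/2}e^{-ikz}(\Psi_-,i\Psi_+)$. Then
\begin{equation}
i\partial_x\psi=H(x)\psi\,,\qquad H=H_0+km\sigma^1\,,\qquad H_0=\sigma^3p\,,\qquad p=-i\partial_y\,,
\label{Dirac}
\end{equation}
and the inner product is that of $L^2(dy)$. Any $k>0$ is absorbed by a shift of $x$, so we put $k=1$ until Section~\ref{sec6}. We write
\begin{equation}
\tau=\frac{\pi}{2n}\,,\qquad \ell=\frac{W'}{W}\,,\qquad I=\int\bigl(|\ell|+|\ell'|\bigr)\,dy\,.
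\end{equation}
The step function is $\theta$, and $C,c$ denote positive constants.

We call $V$ \emph{admissible} if it is positive, $C^2$, and $I<\infty$. Then $|\ell|\le I$, and $W$ has positive limits $W_\pm$ as $y\to\pm\infty$. An example is $V_0+V_1\tanh^2\phi$ with $V_0,V_1>0$. If $W=W_\pm$ for all $\pm y\ge Y$, we call $V$ a \emph{plateau potential}.

Let $\Omega(\zeta)$ be the Dyson series, ordered in $r$, of
$-i\zeta\int_{-\infty}^0e^{nr}e^{irH_0}W\sigma^1e^{-irH_0}dr$.
It is entire in $\zeta$ and invertible, and $\|\Omega(\zeta)\|\le e^{C|\zeta|}$. For any complex $k$, the solutions of Eq.~(\ref{Dirac}) are
\begin{equation}
\psi(x)=\Omega(ke^{nx})\,e^{-ixH_0}\psi_{in}\,.
\label{Dyson}
\end{equation}
We identify a solution with its in-data $\psi_{in}$.

The in-vacuum is the Dirac sea in which the range of $\Pi=\theta(-H_0)$ is filled. The out-vacuum is defined by the projector $P$ on the solutions of positive frequency at large scale factor:
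\begin{equation}
\langle\psi_{in},P\psi_{in}\rangle=\lim_{x\to\infty}\|\theta(H(x))\psi(x)\|^2\,.
\label{Pdef}
\end{equation}
A normalized sea state $f=\Pi f$ ends up as a universe with probability $\|Pf\|^2$. The distribution of created universes is therefore the operator
\begin{equation}
N=\Pi P\Pi\,.
\end{equation}
For constant $V$ it is multiplication by Eq.~(\ref{FD}) on the sea. The antilinear map ${\cal C}\psi=\sigma^3\bar\psi$ preserves Eq.~(\ref{Dirac}) and anticommutes with $H$ and $H_0$. Hence ${\cal C}P{\cal C}=1-P$, and anti-universes have the conjugate distribution.

\subsection{An adiabatic estimate}

Let $h(r)=A+j(r)B$, with $j$ real and $C^2$, be self-adjoint on a fixed domain. Put
\[
R_\mu=(h-i\mu)^{-1},\qquad \alpha=\|\dot hR_1\|,\qquad \beta=\|\ddot hR_1\|,\qquad F=\tfrac2\pi\arctan .
\]
For a normalized solution of $i\dot\chi=h\chi$, let $\rho=\|R_1\chi\|$. We claim that
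\begin{equation}
|\dot\rho|\le\alpha\rho\,,\qquad
\Bigl|\bigl[\langle F(h)\rangle\bigr]_{r_1}^{r_2}\Bigr|\le
C\Bigl(\alpha\rho|_{r_1}+\alpha\rho|_{r_2}+\int_{r_1}^{r_2}(\alpha+\alpha^2+\beta)\rho\,dr\Bigr)
\label{adia}
\end{equation}
with a numerical constant $C$. No spectral gap is assumed.

By density we may take $\chi$ in the domain. The first inequality follows from $(\partial_r+ih)R_1\chi=-R_1\dot hR_1\chi$.

For the second, write $R=R_\mu$, and let $\int$ mean integration over $1<|\mu|<M$. Then $\pi^{-1}\int R$ commutes with $h$ and tends strongly to $F(h)$ as $M\to\infty$. The derivative of its expectation value is $-\pi^{-1}\int\langle R\dot hR\rangle$. From $(h-i\mu)R=1$ we obtain
\begin{equation}
2\int R\dot hR=[h,X]+\Bigl\{\dot h,\frac{2M}{h^2+M^2}-\frac{2}{h^2+1}\Bigr\}\,,\qquad
X=\int R\,(R\dot h-\dot hR)\,R\,.
\end{equation}
In the anticommutator, the first term has a bounded expectation value that tends to zero as $M\to\infty$. The second contributes at most $4\alpha\rho$.

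Next, $i\langle[h,X]\rangle=\partial_r\langle X\rangle-\langle\dot X\rangle$. Both $X$ and $\dot X$ have the form $\int RZR$, with $\|Z\|\le2\alpha$ and $\|Z\|\le6\alpha^2+2\beta$ respectively. Since
\[
\int\|R\chi\|^2\le\pi\langle(1+h^2)^{-1/2}\rangle\le\pi\rho\,,
\]
integration over $r$ gives Eq.~(\ref{adia}).

As a first application, note that for large $x$
\begin{equation}
H^2=p^2+m^2+\ell m\sigma^2\ge m^2/2\,.
\end{equation}
Thus $\alpha$ and $\beta$ are bounded, while $\rho$ and $\|F(H)-{\rm sgn}H\|$ are $O(e^{-nx})$. The limit (\ref{Pdef}) therefore exists in operator norm and defines a projector. The convergence is uniform over potentials with common bounds on $\inf W$ and $\sup|\ell|$.

\subsection{A criterion for positive frequency}
\label{crit}

Suppose that a solution $\psi$ extends holomorphically to the half-strip $\RE x>0$, $-\tau<\IM x<0$, continuously up to the boundary, and that
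\begin{equation}
\|\psi(x)\|\le C\exp(Ce^{n\RE x})\,,\qquad \|\psi(s-i\tau)\|\le Ce^{ns}\quad(s\ge0)\,.
\label{hyp}
\end{equation}
We show that $P\psi_{in}=\psi_{in}$. About $H$ we use only $\|\partial_xH\|\le Ce^{nx}$ and $|H|\ge ce^{nx}$ for large real $x$.

The function $e^{-inx^2/2\tau}\psi(x)$ is bounded on the boundary of the half-strip. Since $n<\pi/\tau$, the Phragm\'en--Lindel\"of theorem gives
\begin{equation}
\|\psi(s-i\vartheta)\|\le Ce^{ns\vartheta/\tau}\qquad(0\le\vartheta\le\tau)\,.
\end{equation}
For real $x$ put $\epsilon=e^{-nx}$ and $A_x=\epsilon H(x)$, and fix $M$. For large $x$, the function $\psi(x+\epsilon\zeta)$ is then bounded on the lower half-disk $|\zeta|\le M$ by a constant independent of $M$. On the real diameter, Duhamel's formula gives
\[
\psi(x+\epsilon\zeta)=e^{-i\zeta A_x}\psi(x)+O(\epsilon M^2)\,.
\]
We integrate against $(\zeta-i)^{-2}$ around the half-disk, let $x\to\infty$, and then let $M\to\infty$. Because
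\[
\int_{-\infty}^\infty\frac{e^{-i\lambda\zeta}}{(\zeta-i)^2}\,d\zeta=2\pi\lambda e^{\lambda}\theta(-\lambda)\,,
\]
we find $A_xe^{A_x}\theta(-A_x)\psi(x)\to0$.

It remains to exclude spectral weight near $A_x=0$ and $A_x=-\infty$. The first is excluded by $|A_x|\ge c$. For data $\psi(0)$ in the domain of $p$, we have $\|H(x)\psi(x)\|\le\|H(0)\psi(0)\|+Ce^{nx}$, so $\|A_x\psi(x)\|$ is bounded. By density and unitarity, no solution loses weight to $A_x=-\infty$. Hence $\theta(-H)\psi(x)\to0$, as claimed.

\section{A moving mirror in minisuperspace}
\label{sec3}

On the line $x=s-i\tau$, the mass is $m=-ib$ with $b=W(y)e^{ns}$. Equation~(\ref{Dirac}) becomes
\begin{equation}
i\partial_s\chi=(H_0-ib\sigma^1)\chi\,,
\label{tach}
\end{equation}
which is not unitary in $s$. Solved for the $y$ derivative, however, the same equation reads
\begin{equation}
i\partial_y\chi=h(y)\chi\,,\qquad h=-i\sigma^3\partial_s+b\sigma^2\,.
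\label{mirror}
\end{equation}
This is an ordinary Dirac equation on $L^2(ds)$, with the scalar field as time. The mass $b$ is a soft mirror located near $s=-\ln W(y)/n$.

The identity $h^2=-\partial_s^2+b^2-nb\sigma^1$ gives
\begin{equation}
2\|\partial_s\chi\|^2+\|b\chi\|^2\le2\|h\chi\|^2+n^2\|\chi\|^2\,.
\label{dom}
\end{equation}
So the domain of $h$ is fixed, and the evolution is unitary. It has propagation speed one. Equation~(\ref{adia}) applies with $\alpha\le C|\ell|$ and $\beta\le C(|\ell'|+\ell^2)$, where $C$ depends only on $n$.

\subsection{The mirror at rest}

For constant $W$, put $t=b/n$ and $\kappa=\nu/n$. The decaying solution of $h\varphi=-\nu\varphi$ is
\begin{equation}
\varphi^W_\nu(s)=\frac{\sqrt{2t}\,(W/2n)^{i\kappa}}{\Gamma(\frac12+i\kappa)}
\binom{K_{1/2+i\kappa}(t)}{K_{1/2-i\kappa}(t)}\,.
\end{equation}
As $t\to0$ it approaches $(e^{-i\nu s},\,r_W(\nu)e^{i\nu s})$, with the phase
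\begin{equation}
r_W(\nu)=\Bigl(\frac W{2n}\Bigr)^{2i\kappa}\frac{\Gamma(\frac12-i\kappa)}{\Gamma(\frac12+i\kappa)}\,.
\end{equation}
Let $\hat g$ be the Fourier transform of $g$. The map $J_Wg=(2\pi)^{-1/2}\int\hat g(\nu)\varphi_\nu^Wd\nu$ is unitary from $L^2(\mathbb R)$ onto $L^2(\mathbb R;\mathbb C^2)$. This is the Plancherel theorem for the two Lebedev--Skal'skaya transforms, whose kernels are the real and imaginary parts of $K_{1/2+i\kappa}$ \cite{Yak}. By construction $hJ_W=-J_Wp$.

We need the following bound, uniform in $\nu$:
\begin{equation}
|\varphi_\nu^W(s)|^2\le C(1+b)\,.
\label{modebound}
\end{equation}
Shifting the contour in $K_\lambda(t)=\frac12\int e^{-t\cosh r+\lambda r}dr$ by $i\vartheta\,{\rm sgn}\,\kappa$ gives
\begin{equation}
|\varphi_\nu^W|^2\le\frac{2}{\cos\vartheta}\,e^{|\kappa|(\pi-2\vartheta)-2t\cos\vartheta}\qquad(0\le\vartheta<\pi/2)\,.
\label{Kbound}
\end{equation}
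For $\vartheta=\pi/2-1/(1+|\kappa|)$ this is at most $C(1+|\kappa|)$, which settles the range $|\nu|\le2b$.

In the range $|\nu|>2b$, consider $Q=\varphi^\dagger(\nu+b\sigma^2)\varphi$. It satisfies $Q'=nb\,\varphi^\dagger\sigma^2\varphi$ and $|Q|\ge|\nu||\varphi|^2/2$. Thus $|Q'|\le2nb|Q|/|\nu|$. Integrating from $Q(-\infty)=2\nu$ gives $|\varphi|^2\le4e$, and Eq.~(\ref{modebound}) follows.

\subsection{The scattering operator}

For a moving mirror we expand $\chi(\cdot,y)=J_{W(y)}e^{ipy}g_y$. We have $nW\partial_WJ_W=\partial_sJ_W+iJ_Wp$, so Eq.~(\ref{dom}) gives
\begin{equation}
\|\partial_yg_y\|\le C|\ell(y)|\,\|(p-i)g_y\|\,.
\label{cook}
\end{equation}
By the adjoint form of the first inequality in Eq.~(\ref{adia}), the last norm changes by at most a factor $e^{CI}$. Since $\ell$ is integrable, the propagator of $g_y$ and its inverse have strong limits as $y\to\pm\infty$. Hence
\begin{equation}
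Ug_{-\infty}=r_{W_+}(p)\,g_{+\infty}
\label{Udef}
\end{equation}
defines a unitary operator $U$, which takes the incoming wave to the reflected one. It commutes with complex conjugation, because Eq.~(\ref{mirror}) is invariant under conjugation and $\bar\varphi_\nu=\varphi_{-\nu}$.

We denote the graph of $U$ and its orthogonal complement by
\begin{equation}
{\cal G}=\{(g,Ug)\}\,,\qquad {\cal G}^\perp=\{(g,-Ug)\}={\cal C}{\cal G}\,.
\end{equation}
For the rest of this section, $V$ is a plateau potential. We establish two properties.

\emph{First, the solution of Eq.~(\ref{tach}) with in-data $(g,Ug)$ obeys}
\begin{equation}
\|\chi(s,\cdot)\|_{L^2(dy)}\le Ce^{ns}\|g\|\qquad(s\ge0)\,.
\label{poly}
\end{equation}
To see this, start from the solution of Eq.~(\ref{mirror}) with $g_{-\infty}=g$. In $|y|\ge Y$ it is a superposition of static modes, to which we apply Plancherel's theorem in $y$ and Eq.~(\ref{modebound}). In $|y|\le Y$ we use unitarity. For $s\ge0$ this gives
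\begin{equation}
\int_{s-1}^sds'\int dy\,|\chi(s',y)|^2\le(Ce^{ns}+2Y)\|g\|^2\,.
\label{local}
\end{equation}
The same reasoning shows that $\chi$ is locally square integrable for all $s$, with values in $L^2(dy)$. As it solves Eq.~(\ref{tach}), it is of the form (\ref{Dyson}) with $k=-i$.

Its in-data are determined by $\chi\simeq(u_{in}(y-s),v_{in}(y+s))$ as $s\to-\infty$. Comparing the upper component with the static modes in $y\le-Y$ gives $u_{in}=g$. Comparing the lower component in $y\ge Y$ gives $v_{in}=Ug$.

Finally, by Eq.~(\ref{tach}), $\|\chi(s)\|\le C\|\chi(s')\|$ whenever $s-e^{-ns}\le s'\le s$. Averaging over these $s'$ and using Eq.~(\ref{local}) proves Eq.~(\ref{poly}).

\emph{Second, there are $\Lambda,c>0$, depending only on $n$ and an upper bound for $I$, such that for both signs}
\begin{equation}
\|\theta(\Lambda\pm H_0)\eta\|\ge c\|\eta\|\qquad\mbox{for all }\eta\in{\cal G}\mbox{ and all }\eta\in{\cal G}^\perp\,.
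\label{lower}
\end{equation}
This expresses that the mirror cannot reverse the sign of a very high frequency. Indeed, Eq.~(\ref{adia}) gives, for $\|g\|=1$,
\begin{equation}
|\langle Ug,F(p)Ug\rangle-\langle g,F(p)g\rangle|\le C\|(p-i)^{-1}g\|\,.
\label{sign}
\end{equation}
Let $\delta$ be the weight of $g$ in $p<\Lambda$ plus the weight of $Ug$ in $p>-\Lambda$. Then Eq.~(\ref{sign}) implies
\[
2F(\Lambda)-2\delta\le C(\sqrt\delta+1/\Lambda)\,.
\]
For large $\Lambda$ this bounds $\delta$ from below, which is Eq.~(\ref{lower}) with the minus sign. The other sign follows by applying $\cal C$.

\section{Third quantization and the exact distribution of fermionic universes}
\label{sec4}

Consider the spaces of in-data
\begin{equation}
L=\{\psi:\ e^{-\tau H_0}\psi\in{\cal G}\}\,,\qquad
L'=\{\psi:\ e^{\tau H_0}\psi\in{\cal G}^\perp\}={\cal C}L\,,
\end{equation}
where $\psi$ is required to lie in the domain of the exponential. These spaces are orthogonal to each other. We prove that $\Ran P=L$, beginning with plateau potentials.

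For $\psi_{in}\in L$, Eq.~(\ref{Dyson}) continues the solution to the strip $-\tau\le\IM x\le0$, and it obeys the first bound in Eq.~(\ref{hyp}). On the lower edge it equals
\[
\Omega(-ie^{ns})\,e^{-isH_0}\,e^{-\tau H_0}\psi_{in}\,.
\]
This is a solution of Eq.~(\ref{tach}) with in-data in $\cal G$, so Eq.~(\ref{poly}) supplies the second bound. The criterion of Section~\ref{crit} gives $L\subset\Ran P$, and conjugation gives $L'\subset\Ran(1-P)$.

The reverse inclusion needs an argument, because the exponentials are unbounded. Put
\begin{equation}
D_\pm=(1+e^{\pm2\tau H_0})^{-1/2}\,,\qquad e^{-\tau H_0}D_-=D_+\,.
\end{equation}
The domain of $e^{-\tau H_0}$ is $\Ran D_-$. Therefore $L=D_-\bigl[(D_+{\cal G}^\perp)^\perp\bigr]$.

By Eq.~(\ref{lower}), $D_+$ is bounded below on ${\cal G}^\perp$, so $D_+{\cal G}^\perp$ is closed. If $f\perp L$, it follows that $D_-f=D_+\eta$ for some $\eta\in{\cal G}^\perp$. This says $e^{\tau H_0}f=\eta$, that is, $f\in L'$. Hence
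\[
\Ran(1-P)\subset L^\perp\subset L'\subset\Ran(1-P)\,,
\]
and $\Ran P=L$ follows by conjugation.

We also obtain a uniform bound. For $\psi\in L$ and $\eta=e^{-\tau H_0}\psi$, Eq.~(\ref{lower}) gives $\|\eta\|\le C\|D_-\eta\|=C\|D_+\psi\|$. Thus
\begin{equation}
\|e^{-\tau H_0}P\|\le C(n,I)\,.
\label{unif}
\end{equation}

Now let $V$ be any admissible potential. Multiply $\ell$ by a fixed smooth cutoff function of $y/j$, with values in $[0,1]$. This defines plateau potentials $W_j$ that equal $W$ on $|y|\le j$, converge to $W$ uniformly, and have bounded $I_j$.

By Eq.~(\ref{cook}), $U_j\to U$ strongly. The adjoints converge too, since all these operators are unitary. At each fixed large $x$, the Dyson series and the gapped projectors $\theta(H_j(x))$ converge in norm. The limit (\ref{Pdef}) is uniform in $j$, so $P_j\to P$.

For any $f$, the vectors $e^{-\tau H_0}P_jf\in{\cal G}_j$ are bounded by Eq.~(\ref{unif}). A weak limit point lies in $\cal G$, by the strong convergence of $U_j^\dagger$. It equals $e^{-\tau H_0}Pf$, because $e^{-\tau H_0}$ is closed. Hence Eq.~(\ref{unif}) persists, $\Ran P\subset L$, and $\Ran(1-P)\subset L'$. Since $L\perp L'$, both inclusions are equalities.

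We conclude that, \emph{for every admissible potential, a solution with in-data $(u,v)$ has positive frequency in the out region if and only if}
\begin{equation}
v={\cal T}u\,,\qquad {\cal T}=e^{-\pi p/2n}\,U\,e^{-\pi p/2n}\,,
\label{graph}
\end{equation}
\emph{where $U$ is the unitary operator (\ref{Udef}) and $\cal T$ has its natural domain.}

The operator $\cal T$ is closed because its graph is $\Ran P$. It is densely defined because $L'$ contains no nonzero vector $(f,0)$. The projector on its graph is therefore
\begin{equation}
P=\begin{pmatrix}
(1+{\cal T}^\dagger{\cal T})^{-1}&{\cal T}^\dagger(1+{\cal T}{\cal T}^\dagger)^{-1}\\[2pt]
{\cal T}(1+{\cal T}^\dagger{\cal T})^{-1}&1-(1+{\cal T}{\cal T}^\dagger)^{-1}
\end{pmatrix}\,,\qquad N=\Pi P\Pi\,.
\label{main}
\end{equation}

For constant $V$ we have $U=r_W(p)$, so ${\cal T}^\dagger{\cal T}={\cal T}{\cal T}^\dagger=e^{-2\pi p/n}$. The sea consists of the upper components with $\nu<0$ and the lower components with $\nu>0$. On both, Eq.~(\ref{main}) reduces to Eq.~(\ref{FD}).

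One consequence of Eq.~(\ref{graph}) does not involve the potential at all. Every positive-frequency out-mode satisfies the balance relation
\begin{equation}
\int e^{-\pi\nu/n}|\hat u(\nu)|^2d\nu=\int e^{\pi\nu/n}|\hat v(\nu)|^2d\nu\,.
\end{equation}
When $\nu$ is conserved this holds mode by mode, and it is then equivalent to the Fermi--Dirac law.

\section{How hot can the created universes be?}
\label{sec5}

For a sea state $f$, Eq.~(\ref{unif}) gives $\|Pf\|\le C\|e^{\tau H_0}f\|$. Thus \emph{every admissible potential satisfies the operator inequality}
\begin{equation}
N\le C(n,I)\,e^{-\pi|p|/n}\,.
\label{tail}
\end{equation}
The decay is exponential even though $V$ need only have two derivatives.

The temperature $n/\pi$ has a simple interpretation. Each of the two exponentials in $\cal T$ supplies half of the Boltzmann exponent. If the mirror blueshifts strongly, the half belonging to the incoming wave is negligible. We now prove that this happens.

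Fix $\varepsilon>0$, and take any plateau potential with
\begin{equation}
q\equiv\frac{W_+}{W_-}\,e^{-2nY}>\frac4\varepsilon\,.
\label{steep}
\end{equation}
Assume, for contradiction, that
\begin{equation}
N\le Ce^{-(1+\varepsilon)\pi|p|/n}\,.
\label{false}
\end{equation}

For large $E$, define $s_0$ by $W_-e^{ns_0}=E$. At $y=-Y$, let $\chi$ be a fixed smooth bump, rescaled to the interval $[s_0,s_0+E^{-1/2}]$ and normalized, times a spinor with $\sigma^2=-1$. Then $\|(h+E)\chi\|=O(E^{1/2})$. So the incoming wave $g$ lies in $E/2<p<2E$ up to $o(1)$ as $E\to\infty$. By Eq.~(\ref{sign}), $Ug$ lies in $p>0$ up to $o(1)$. The vector $\eta=(g,Ug)\in\cal G$ therefore satisfies
\begin{equation}
\|\theta(H_0-2E)\eta\|\to0\,.
\label{small}
\end{equation}

At $y=Y$, the support of $\chi$ lies in $s\ge s_0-2Y$, where $b\ge qE$. Equation~(\ref{dom}) gives
\begin{equation}
\|\theta(qE/2-|h|)\chi\|^2\le\|b\,\theta(qE/2-|h|)\|^2\,\|b^{-1}\chi\|^2\le\tfrac12+o(1)\,.
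\end{equation}
Hence $Ug$ has weight at least $\frac12-o(1)$ in $p\ge qE/2$. We can thus choose a bounded spectral interval in $H_0\le-qE/2$ on which the projection $\xi$ of $\eta$ has $\|\xi\|^2\ge1/3$.

Put $f=e^{-\tau H_0}\xi$. By Eq.~(\ref{false}), $\|Pf\|\le Ce^{-\varepsilon\tau qE/2}$. By Section~\ref{sec4}, the vector $\eta'=e^{\tau H_0}(1-P)f$ belongs to ${\cal G}^\perp$. It satisfies
\begin{equation}
\theta(2E-H_0)\eta'=\xi+O\bigl(e^{\tau E(2-\varepsilon q/2)}\bigr)=\xi+o(1)\,.
\end{equation}
By Eq.~(\ref{lower}), $\|\eta'\|$ then stays bounded. Together with Eq.~(\ref{small}), this gives
\[
0=\langle\eta,\eta'\rangle=\|\xi\|^2+o(1)\,,
\]
which is a contradiction.

We conclude that \emph{Eq.~(\ref{false}) fails for every plateau potential obeying Eq.~(\ref{steep}), so $n/\pi$ is the lowest temperature valid for all admissible potentials}. In particular, when $q>4$, no multiple of $N_{FD}$ bounds the distribution.

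\section{Fluids and dependence on the auxiliary dimension}
\label{sec6}

We now return to a massless scalar field and add fluids with densities $\propto a^{-3(1+w_j)}$, $w_j<1$. With $k$ included in the mass, $H=H_0+m\sigma^1$, where
\begin{equation}
m(x)^2=k^2\sum_jc_je^{2n_jx}\,,\qquad c_j>0\,,\qquad n_j=\tfrac32(1-w_j)\,.
\end{equation}
The sum is finite and the $n_j$ are distinct. A cosmological constant has $n_j=3$, negative curvature $2$, dust $3/2$, and radiation $1$. We set $n=\max n_j$.

The projector $P$ exists by Eq.~(\ref{adia}) as before. Now $\nu$ is conserved, and $N(\nu)$ is even, so we take $\nu>0$.

In the strip $|\IM x|\le\tau$, the phases of the terms in $m^2$ differ by less than $\pi$. Hence $m$ is holomorphic there. On the line $x=s-i\tau$, use $e^{ns}$ as the variable. The coefficient matrix of the equation then tends to a negative multiple of $\sigma^1$, so there is a solution $(u,v)$ decaying like $\exp(-ce^{ns})$ \cite{Coppel}. Its continuation obeys Eq.~(\ref{hyp}) by Gronwall's inequality, and it is therefore the positive-frequency out-mode.

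It follows that $N=|v_{in}|^2/(|u_{in}|^2+|v_{in}|^2)$. So $N_{FD}-N$ has the sign of
\begin{equation}
\Delta\equiv e^{-2\tau\nu}|u_{in}|^2-e^{2\tau\nu}|v_{in}|^2=\lim_{s\to-\infty}(|u|^2-|v|^2)\,.
\end{equation}

On the line, write $m=m_R-im_I$ and $d=u-v$. The Dirac equation gives
\begin{equation}
d''+(\nu^2+m^2-im')d=0\,,\qquad-\IM(\bar dd')=\nu(|u|^2-|v|^2)-m_R|d|^2\,.
\end{equation}
Integrating the derivative of the second expression, we obtain
\begin{equation}
\nu\Delta=\int_{-\infty}^\infty(2m_Rm_I+m_R')\,|d|^2ds\,.
\label{flux}
\end{equation}

Suppose first that all $n_j\ge n/2$. Put $\delta_j=\pi(1-n_j/n)\in[0,\pi/2]$ and
\begin{equation}
Z=k^2\sum_jc_je^{2n_js+i\delta_j}\,,\qquad Z_1=k^2\sum_jn_jc_je^{2n_js+i\delta_j}\,.
\end{equation}
Their arguments $\gamma,\gamma_1$ lie in $[0,\pi/2)$. Since $m=-iZ^{1/2}$, we have $m_R\ge0$ and $m_I>0$. Since $m'=-iZ_1Z^{-1/2}$, the sign of $m_R'$ is that of $\sin(\gamma_1-\gamma/2)$. From $n/2\le n_j\le n$ we get
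\[
\tan\gamma_1\ge\tfrac12\tan\gamma\ge\tan(\gamma/2)\,.
\]
Thus the integrand in Eq.~(\ref{flux}) is nonnegative. With two or more components $m_R>0$, and the integral is strictly positive. We have shown that
\begin{equation}
N(\nu)\le\frac1{e^{2\pi|\nu|/n}+1}\qquad\mbox{if all }n_j\ge n/2\,,
\label{FDbound}
\end{equation}
\emph{with equality at some $\nu\ne0$ only for a single component.}

Suppose next that there are two components, with $n_1<n/2$. After shifting $x$ and rescaling $k$,
\begin{equation}
m=k\,(e^{2n_1x}+e^{2nx})^{1/2}=ke^{nx}+k\varrho(x)\,,
\end{equation}
where $\varrho$ decays exponentially at both ends of the strip.

On the lower edge, the term $ke^{nx}$ is the static mirror with $W=k$. Its propagator from $s'$ back to $s<s'$ has norm at most $e^{t'-t}$. Also $|\varphi^k_\nu|\le C_\nu e^{-t}$, by Eq.~(\ref{Kbound}) with $\vartheta=0$. Since $\varrho$ is integrable, the Volterra series starting from $s=+\infty$ gives $(u,v)=\varphi_\nu^k+O(k)$ uniformly in $s$.

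We insert this in $(|u|^2-|v|^2)'=4m_R\IM(\bar uv)$. Dominated convergence gives, as $k\to0$,
\begin{equation}
\Delta=-4k\,\IM\Bigl[r_k(\nu)\int e^{2i\nu s}\,\RE\varrho(s-i\tau)\,ds\Bigr]+o(k)\,.
\end{equation}
Write $2\RE\varrho(s-i\tau)=\varrho(s-i\tau)+\varrho(s+i\tau)$ and move both contours to the real axis. The resulting beta integral is
\begin{equation}
\int e^{2i\nu s}\,\RE\varrho(s-i\tau)\,ds=
\frac{\cosh(\pi\nu/n)}{2(n-n_1)}\,\frac{\Gamma(\lambda)\Gamma(-\frac12-\lambda)}{\Gamma(-\frac12)}\,,\qquad
\lambda=\frac{n_1+2i\nu}{2(n-n_1)}\,.
\end{equation}
Here $0<\RE\lambda<1/2$, so the right side is finite and nonzero.

Since $r_k(\nu)\propto k^{2i\nu/n}$, \emph{the difference $N-N_{FD}$ changes sign infinitely often as $k\to0$, for every $\nu\neq0$.} The threshold $n/2$ in Eq.~(\ref{FDbound}) therefore cannot be lowered. When a cosmological constant dominates at late times, this threshold is $w=0$.

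We also see that the independence of $k$ found in Ref.~\cite{KAHS2} is lost for such mixtures. Up to a shift of $x$, taking $k\to0$ is the same as taking $c_1\to0$ at $k=1$, so the violation occurs in the constrained theory as well.

\section{Discussion and outlook}

We have determined the out-vacuum of the third-quantized Dirac-type equation for an infinite-dimensional class of nonseparable models. The Fermi--Dirac distribution of Ref.~\cite{KAHS2} is the case of a mirror at rest in Eq.~(\ref{main}). A varying potential sets the mirror in motion. This can bring the temperature of the tail arbitrarily close to $n/\pi$, but not above it.

Equation~(\ref{main}) is exact, but $U$ must still be found from Eq.~(\ref{mirror}) for each potential, and we do not give it in closed form. The bounds of Section~\ref{sec5} hold without that knowledge. They do not determine the precise decay rate for an individual nonconstant potential. The projector $P$ also fixes the entanglement entropies of the multi-universe state, which we have not evaluated.

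Our assumptions exclude potentials that vanish, grow without bound or oscillate periodically, as well as closed universes. For $V\propto\phi^2$, for example, the mirror recedes to infinity at $\phi=0$, and the gap used to define the out-vacuum is no longer guaranteed. With several scalar fields, the continued equation has more than one time direction. These cases require further ideas.

\end{document}
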